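\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{xmpl}{Example}
\newtheorem{cnstr}{Construction}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spun}{span}

\begin{document}

\title{\textbf{The Size of MDS Array Codes with\\ Optimal Rebuilding at a Fixed Rate}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An MDS array code with $r$ parity columns has optimal rebuilding if an erased information column can be recovered from a fraction $1/r$ of each surviving column. How many rows must such a code have? When the rate is fixed and $r$ grows, the known constructions use polynomially many rows, whereas the published lower bounds for general linear codes are only linear in $r$. We determine the minimum number of rows up to a factor $r^{o(1)}$. Write the number of information columns as $k=t(r+1)+j$ with $0\le j\le r$. For every fixed $t\ge1$ we prove that a linear code needs at least $(j+1)r^{t-o(1)}$ rows, and we construct codes with at most $(2j+1)r^t$ rows. In particular, for rate $R$ and length $n$ the minimum is $n^{\lceil R/(1-R)\rceil-o(1)}$. The lower bound holds over every field. The new codes are built from alternating matrices over a large field, and have fewer rows than the codes of Wang, Tamo and Bruck by a factor of up to $r/3$.
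\end{abstract}

\section{Introduction}

A storage system protects its data by placing the columns of an array code on $n$ different nodes. In an $(n,k)$ MDS code, $k$ columns hold information, $r=n-k$ columns hold parities, and any $r$ erased columns can be recovered. Most failures erase only one column. By the cut-set bound \cite{DGWWR}, rebuilding it takes on average at least a fraction $1/r$ of each surviving column. The zigzag codes of Tamo, Wang and Bruck \cite{TWB11} attain this fraction for every information column. We say that such a code has \emph{optimal rebuilding}. It is also called a minimum storage regenerating (MSR) code with systematic repair.

The zigzag codes have $r^{k-1}$ rows. The number of rows $\ell$, known as the \emph{sub-packetization}, is the number of pieces into which a node has to split its data, so it should be small. Already in \cite{TWB11} it was asked what can be achieved with an array of a given size. We study the smallest number of rows $\ell(k,r)$ of a linear code with optimal rebuilding, where a surviving node may compute linear combinations of its elements before sending them. For example, with $16$ parities, $16$ rows are enough for $17$ information columns. Does one have to jump to $256$ rows in order to have $19$? Figure~\ref{fig:table} shows that $80$ rows suffice.

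\begin{figure}[t]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$(n,k)$ & $r$ & rows in \cite{WTB16} & rows in Theorem~\ref{thm:upper}\\
\hline
$(15,11)$ & $4$ & $64$ & $48$\\
$(19,11)$ & $8$ & $64$ & $40$\\
$(28,20)$ & $8$ & $512$ & $320$\\
$(35,19)$ & $16$ & $256$ & $80$\\
$(52,36)$ & $16$ & $4096$ & $1280$\\
\hline
\end{tabular}
\caption{The number of rows in some codes with optimal rebuilding.}
\label{fig:table}
\end{figure}

For $k\le r+1$, product-matrix codes \cite{RSK} have $r$ rows, the least possible. Shah et al.\ \cite{SRKR} showed that $r$ rows do not suffice when $k>r+2$. In that range the smallest value known to us is $r^{\lceil k/(r+1)\rceil}$, due to Wang, Tamo and Bruck \cite{WTB16}. Codes that also rebuild their parity columns optimally appear in \cite{YB,LWHY,DW,Wang26}. If the nodes may not compute, then $\ell\ge r^{\lceil (k-1)/r\rceil}$ \cite{TWB14,BVK}. For general linear codes, Alrabiah and Guruswami \cite{AG}, improving on \cite{TWB14,GTC}, proved
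\begin{equation}\label{eq:AG}
\ell\ge\Big(\frac{r^2}{r^2-r+1}\Big)^{(k-1)/2},
\end{equation}
and conjectured that $k\le(r+1)\log_r\ell+O(1)$. The bound \eqref{eq:AG} is exponential in $k$ when $r$ is constant. At a fixed rate, however, its right side is bounded. To our knowledge, no published result excludes codes with $O(r)$ rows at any fixed rate.

This paper determines $\ell(k,r)$ up to a factor $r^{o(1)}$ whenever the rate is bounded away from $1$. For fixed $t\ge1$ and $k=t(r+1)+j$ with $0\le j\le r$, we prove
\begin{equation}\label{eq:main}
(j+1)\,r^t\,e^{-O(\sqrt{\ln r})}\ \le\ \ell(k,r)\ \le\ (2j+1)\,r^t .
\end{equation}
This has several consequences: 1) at rate $R$ the number of rows is a polynomial in $n$ whose degree is the \emph{integer} $\lceil R/(1-R)\rceil$, so the degree jumps at the rates $\frac12,\frac23,\frac34,\dots$; 2) at a fixed rate, computing at the nodes does not lower this degree; 3) between two consecutive powers of $r$ the number of rows grows in proportion to the number $j$ of additional columns, up to the factor $r^{o(1)}$; and 4) the conjectured bound holds, with polynomial room to spare, for all but a vanishing fraction of the $k$ in this range. We do not settle the conjecture for constant $r$.

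Section~\ref{sec:def} gives the definitions and translates the problem into one about subspaces. Section~\ref{sec:cons} constructs the new codes. The lower bound compares two estimates of the probability that deleting a few random subspaces makes the others span a smaller space. Section~\ref{sec:rare} bounds this probability from above, and Section~\ref{sec:often} bounds it from below. Section~\ref{sec:lower} combines the two estimates, and Section~\ref{sec:conc} contains concluding remarks.

\section{Definitions and Problem Settings}\label{sec:def}

We write $[a,b]$ for $\{a,a+1,\dots,b\}$, and assume $r\ge2$ throughout. Let $V$ be a space of dimension $\ell$ over a finite field $\F$. We regard a column of the array as a linear functional on $V$. Sending $\beta$ linear combinations of its elements then means sending its restriction to a subspace of dimension at most $\beta$.

A linear systematic code has information columns $x_1,\dots,x_k$ and parity columns
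$$y_a=\sum_{i=1}^k x_i\circ C_{i,a},\qquad a\in[0,r-1],$$
where the $C_{i,a}$ are linear maps on $V$. The code is MDS if and only if every square block submatrix of $(C_{i,a})$ is invertible. It has \emph{optimal rebuilding} if each $x_i$ is determined by $\ell/r$ linear combinations from each of the other $n-1$ columns. Let $\ell(k,r)$ be the least $\ell$ for which such an MDS code exists over some finite field. In \cite{TWB11} the transmitted symbols are stored elements, which is a special case. Setting information columns to zero shows that $\ell(k,r)$ is nondecreasing in $k$.

The following notion, and its relation to codes, come from \cite{TWB14,WTB16}; see also \cite{GTC,AG}. We include the proofs for completeness.

\begin{defn}
An $(\ell,r)$ \emph{repair family} of size $K$ consists of subspaces $H_1,\dots,H_K\subseteq V$ of dimension $\ell/r$ and linear maps $\Phi_{i,a}$ on $V$, for $i\in[1,K]$ and $a\in[0,r-1]$, such that
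\begin{align}
&\Phi_{i,a}H_m\subseteq H_m\quad\text{for all } m\ne i,\label{eq:F1}\\
&V=\Phi_{i,0}H_i\oplus\dots\oplus\Phi_{i,r-1}H_i.\label{eq:F2}
\end{align}
The family is \emph{normalized} if every $\Phi_{i,0}$ is the identity.
\end{defn}

\begin{lem}\label{lem:tofamily}
A $(k+r,k)$ MDS code with $\ell$ rows, $k\ge2$ and optimal rebuilding gives a normalized $(\ell,r)$ repair family of size $k-1$.
\end{lem}

\begin{IEEEproof}
All $C_{i,a}$ are invertible. Suppose that, to rebuild $x_i$, column $y_a$ is restricted to $P_{i,a}$ and column $x_m$ is restricted to $T_{i,m}$. When the other information columns are zero, $x_i$ is determined by its restriction to $\sum_aC_{i,a}P_{i,a}$. Hence $V=\bigoplus_aC_{i,a}P_{i,a}$, and each $P_{i,a}$ has dimension $\ell/r$.

Now take $m\neq i$ and any $x_m$ that vanishes on $T_{i,m}$. By the direct sum, there is an $x_i$ such that $x_i\circ C_{i,a}=-x_m\circ C_{m,a}$ on $P_{i,a}$ for all $a$. Set the remaining information columns to zero. Every transmitted symbol is zero, so $x_i=0$, and $x_m$ vanishes on $C_{m,a}P_{i,a}$. Thus $C_{m,a}P_{i,a}\subseteq T_{i,m}$, and comparing dimensions gives equality.

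For $i,m\in[1,k-1]$ define
$$H_i=T_{i,k},\quad \Theta_{m,a}=C_{m,a}C_{k,a}^{-1},\quad \Phi_{m,a}=\Theta_{m,0}^{-1}\Theta_{m,a}.$$
Then $\Theta_{m,a}H_i=C_{m,a}P_{i,a}$. For $m\ne i$ this space does not depend on $a$, which gives \eqref{eq:F1}. For $m=i$ these spaces form a direct sum equal to $V$, which gives \eqref{eq:F2}.
\end{IEEEproof}

\begin{lem}\label{lem:tocode}
Let $n=k+r$ and $q>\ell\big(k+r\binom nr\big)$. An $(\ell,r)$ repair family of size $k$ over $\F_q$ gives an $(n,k)$ MDS code with $\ell$ rows and optimal rebuilding.
\end{lem}

\begin{IEEEproof}
Let $C_{i,a}=\alpha\Phi_{i,a}+\gamma_{i,a}I$, with indeterminates $\alpha$ and $\gamma_{i,a}$. The condition $V=\bigoplus_aC_{i,a}H_i$ is the nonvanishing of a determinant of degree at most $\ell$. This determinant is nonzero at $\alpha=1$, $\gamma=0$. Each of the fewer than $\binom nr$ square block submatrices of $(C_{i,a})$ has a determinant of degree at most $r\ell$. It is nonzero when $\alpha=0$ and $\gamma$ is the indicator of a bijection between its block rows and block columns. The product of all these polynomials is nonzero and has degree less than $q$, so it does not vanish at some point over $\F_q$. The code at this point is MDS.

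To rebuild $x_i$, every surviving node sends its restriction to $H_i$. Since $C_{m,a}H_i\subseteq H_i$ for $m\ne i$, we can remove the contribution of $x_m$ from $y_a$. This leaves $x_i$ on $C_{i,a}H_i$ for every $a$, and hence on $V$.
\end{IEEEproof}

\section{Code Constructions}\label{sec:cons}

In the families of \cite{WTB16} the dimension $\ell$ is a power of $r$. In this section we give families of dimension $\beta r$ for every odd $\beta\le r$. Alternating matrices and exterior powers were used for other regenerating codes in \cite{EM,DW}. Here we keep only the alternating matrices that are generated by a short MDS code.

For column vectors $u,w\in\F^K$ let $u\wedge w=uw^T-wu^T$, and let $e_1,\dots,e_K$ be the standard basis.

\begin{cnstr}\label{cons}
Let $j\ge0$ satisfy $\beta=2j+1\le r$, and let $K=r+j+1\le|\F|$. Take a Reed--Solomon code $E\subseteq\F^K$ of dimension $\beta$, and define
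\begin{align*}
V&=\spun\{u\wedge w: u\in E,\ w\in\F^K\},\\
H_i&=\{u\wedge e_i:u\in E\},\qquad i\in[1,K].
\end{align*}
For each $i$, choose a basis $G_0,G_1,\dots$ of $V$ such that $G_s\in H_{\nu(s)}$ with $\nu(s)\ne i$, and order it so that $\nu$ is nondecreasing. For a matrix $A\in V$ and $a\in[0,r-1]$, put
$$\Phi_{i,a}(A)=\sum_{s\equiv a\ (\mathrm{mod}\ r)}A_{\nu(s),i}\,G_s.$$
\end{cnstr}

\begin{thm}\label{thm:family}
The bases in Construction~\ref{cons} exist, and the construction is a $((2j+1)r,\,r)$ repair family of size $r+j+1$.
\end{thm}

\begin{IEEEproof}
Extend a basis $b_1,\dots,b_\beta$ of $E$ to a basis $b_1,\dots,b_K$ of $\F^K$. The matrices $b_s\wedge b_{s'}$ with $s<s'$ are linearly independent, and those with $s\le\beta$ span $V$. Hence
$$\dim V=\beta K-\tfrac12\beta(\beta+1)=\beta(K-j-1)=\beta r.$$
The minimum distance of $E$ is $r-j+1\ge2$, so $e_i\notin E$ and $\dim H_i=\beta$.

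Clearly $V=\sum_mH_m$. Fix $i$. For $u\in E$ we have
$$0=u\wedge u=\sum_mu_m\,(u\wedge e_m).$$
So $u\wedge e_i\in\sum_{m\ne i}H_m$ whenever $u_i\ne0$, and the codewords with $u_i\neq0$ span $E$. Therefore $V=\sum_{m\ne i}H_m$, and the required basis exists.

Let $m\ne i$ and $A=u\wedge e_m\in H_m$. In column $i$ of $A$, only the entry in row $m$ can be nonzero. Thus $\Phi_{i,a}(A)$ involves only matrices $G_s$ with $\nu(s)=m$. This proves \eqref{eq:F1}.

For $A=u\wedge e_i$ we have $A_{m,i}=u_m$ for $m\ne i$, and so
$$\Phi_{i,a}(u\wedge e_i)=\sum_{s\equiv a\ (\mathrm{mod}\ r)}u_{\nu(s)}\,G_s.$$
The function $\nu$ takes each value on at most $\beta\le r$ consecutive integers. Hence the $\beta$ indices $\nu(s)$ in this sum are distinct. Any $\beta$ coordinates of $E$ form an information set, so $\Phi_{i,a}H_i$ is the span of the $G_s$ with $s\equiv a$. This proves \eqref{eq:F2}.
\end{IEEEproof}

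For $j=0$ we get $r+1$ lines in $\F^r$, the building block of \cite{WTB16}. As in that paper, longer codes come from tensor products.

\begin{thm}\label{thm:upper}
If $t\ge1$, $0\le j\le r$ and $k=t(r+1)+j$, then
$$\ell(k,r)\le\min\{2j+1,\,r\}\cdot r^t.$$
\end{thm}

\begin{IEEEproof}
Given repair families $(H_i,\Phi_{i,a})$ in $V$ and $(H'_m,\Phi'_{m,a})$ in $V'$, take the subspaces $H_i\otimes V'$ and $V\otimes H'_m$, with the maps $\Phi_{i,a}\otimes I$ and $I\otimes\Phi'_{m,a}$. They satisfy \eqref{eq:F1} and \eqref{eq:F2} in $V\otimes V'$. So the sizes add and the dimensions multiply.

If $2j+1\le r$, combine Construction~\ref{cons} for this $j$ with $t-1$ copies of the case $j=0$. The size is $k$ and the dimension is $(2j+1)r^t$. Otherwise combine $t+1$ copies of the case $j=0$, and keep $k$ of the subspaces. In both cases work over a large field and apply Lemma~\ref{lem:tocode}.
\end{IEEEproof}

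\begin{xmpl}
Let $r=4$ and $j=1$. Then $E$ is a $[6,3]$ code, $V$ is a $12$-dimensional space of alternating $6\times6$ matrices, and there are six subspaces of dimension $3$. The product with five lines in $\F^4$ has eleven subspaces in dimension $48$. This is the $(15,11)$ code in Figure~\ref{fig:table}.
\end{xmpl}

\section{Cuts of a Balanced Arrangement}\label{sec:rare}

We turn to the lower bound. This section concerns subspaces only, and does not use the maps $\Phi_{i,a}$.

An \emph{arrangement} is a nonzero space $X$ with subspaces $Y_1,\dots,Y_K$. For $Z\subsetneq X$, the \emph{quotient} $X/Z$ is the arrangement with subspaces $(Y_i+Z)/Z$. The arrangement is \emph{$\sigma$-balanced} if
$$\sum_{i=1}^K\dim\big((Y_i+Z)/Z\big)\ge\sigma\dim(X/Z)\quad\text{for all }Z\subseteq X.$$
Quotients of a $\sigma$-balanced arrangement are $\sigma$-balanced. A set $S\subseteq[1,K]$ is a \emph{cut} if $\sum_{i\notin S}Y_i\ne X$. Every superset of a cut is a cut. A \emph{$p$-random} set contains each index independently with probability $p$.

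Twice below we pass to a subspace or a quotient that maximizes a ratio. This device is familiar from Harder--Narasimhan filtrations \cite{FW} and from the work of Petridis on sumsets \cite{Pet}.

\begin{lem}\label{lem:balanced}
For every $(\ell,r)$ repair family of size $K$, there is a nonzero $X\subseteq V$ such that the subspaces $Y_i=X\cap H_i$ form a $K/r$-balanced arrangement in $X$.
\end{lem}

\begin{IEEEproof}
Choose $X$ to maximize $\mu=\sum_i\dim(X\cap H_i)/\dim X$. Comparison with $V$ gives $\mu\ge K/r$. For $Z\subseteq X$ we have $\dim((Y_i+Z)/Z)=\dim Y_i-\dim(Z\cap H_i)$. The sum over $i$ is at least $\mu\dim X-\mu\dim Z$.
\end{IEEEproof}

The next theorem shows that a sparse random set is rarely a cut. As soon as $\sigma$ exceeds an integer $t$ by a constant, the bound has order $p^{t+1}$. This is the source of the ceiling in the exponent.

\begin{thm}\label{thm:rare}
Let $X$ be a $\sigma$-balanced arrangement, let $t\le\sigma$ be a nonnegative integer, and let $0<p<1$. A $p$-random set is a cut with probability at most
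$$\frac{p^t\,\dim X}{1+(\sigma-t)(p^{-1}-1)}.$$
\end{thm}

\begin{IEEEproof}
Let $S$ be $p$-random. For an arrangement $X$ put
$$f(X)=\E\dim\Big(X\Big/\sum_{i\notin S}Y_i\Big).$$
The probability of a cut is at most $f(X)$. Let $\kappa$ be the largest value of $f(Q)/\dim Q$ over all quotients $Q$ of $X$. It suffices to prove
\begin{equation}\label{eq:kappa}
\kappa\,p^{-t}\big(1+(\sigma-t)(p^{-1}-1)\big)\le1 .
\end{equation}
For this we replace $X$ by a quotient that attains $\kappa$, and write $d=\dim X$. Now $f(X)=\kappa d$, and $f(X/Z)\le\kappa\dim(X/Z)$ for all $Z$, where $f(0)=0$.

For $i\in[0,K]$ let $W_i$ be the sum of the $Y_m$ with $m\le i$ and $m\notin S$. For $Z'\subseteq Z\subseteq X$ define
$$\delta_i(Z,Z')=\E\dim\big((Z+W_i)/(Z'+W_i)\big).$$
This quantity is additive along chains of subspaces, and it is nonincreasing in $i$. By the choice of $X$,
\begin{equation}\label{eq:spread}
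\delta_K(Z,0)=f(X)-f(X/Z)\ge\kappa\dim Z.
\end{equation}
Moreover,
\begin{equation}\label{eq:timesp}
\delta_i(Z,Z')=p\,\delta_{i-1}(Z,Z')\quad\text{if }Z\subseteq Z'+Y_i,
\end{equation}
since the quotient is zero when $i\notin S$, and $W_i=W_{i-1}$ when $i\in S$.

Next we define chains $X=F^i_0\supseteq F^i_1\supseteq\cdots$. Start from $F^0_s=0$ for $s\ge1$, and set
$$F^i_{s+1}=F^{i-1}_{s+1}+(Y_i\cap F^{i-1}_s),\qquad s\ge0.$$
Consecutive chains interlace:
$$F^i_s\supseteq F^{i-1}_s\supseteq F^i_{s+1}\supseteq F^{i-1}_{s+1}.$$
In step $i$ the dimension of $F_{s+1}$ grows by $\dim(Y_i\cap F^{i-1}_s)-\dim(Y_i\cap F^{i-1}_{s+1})$. These increments add up to $\dim Y_i$. So with $d_s=\dim(F^K_s/F^K_{s+1})$ we get
\begin{equation}\label{eq:mean}
\sum_{s\ge0}d_s=d,\qquad \sum_{s\ge0}s\,d_s=\sum_i\dim Y_i\ge\sigma d.
\end{equation}

Consider the weighted sums
$$\Pi_i=\sum_{s\ge0}p^{-s}\,\delta_i(F^i_s,F^i_{s+1}).$$
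Split the $s$-th term at $F^{i-1}_s$. The upper part $\delta_i(F^i_s,F^{i-1}_s)$ is zero for $s=0$. For $s\ge1$ it equals $p\,\delta_{i-1}(F^i_s,F^{i-1}_s)$, by \eqref{eq:timesp}. The lower part is at most $\delta_{i-1}(F^{i-1}_s,F^i_{s+1})$. After shifting the index of the upper parts,
\begin{align*}
\Pi_i&\le\sum_{s\ge0}p^{-s}\big(\delta_{i-1}(F^i_{s+1},F^{i-1}_{s+1})+\delta_{i-1}(F^{i-1}_s,F^i_{s+1})\big)\\
&=\Pi_{i-1}.
\end{align*}
Thus $\Pi_K\le\Pi_0=d$. On the other hand, summation by parts and \eqref{eq:spread} give
\begin{align*}
\Pi_K&=\delta_K(X,0)+\sum_{s\ge1}(p^{-s}-p^{1-s})\,\delta_K(F^K_s,0)\\
&\ge\kappa\sum_{s\ge0}p^{-s}d_s.
\end{align*}
Since $s-t$ is an integer, Bernoulli's inequality gives
$$p^{-s}\ge p^{-t}\big(1+(s-t)(p^{-1}-1)\big).$$
Together with \eqref{eq:mean}, this proves \eqref{eq:kappa}.
\end{IEEEproof}

\begin{xmpl}
Let $X$ be a line, let $t$ of the $Y_i$ equal $X$, and let the others be zero. The arrangement is $t$-balanced, and the probability of a cut is exactly $p^t$.
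\end{xmpl}

\section{Cuts of a Repair Family}\label{sec:often}

We now show that the maps $\Phi_{i,a}$ force small cuts to be frequent. Fix a normalized $(\ell,r)$ repair family of size $K\ge r$ and any nonzero subspace $X\subseteq V$. Put $d=\dim X$ and $Y_i=X\cap H_i$. For $S\subseteq[1,K]$ let
$$L_S=\{\phi\in\Hom(X,V):\phi Y_i\subseteq H_i\text{ for all }i\notin S\}.$$

The idea of following such a space of maps is due to Alrabiah and Guruswami \cite{AG}, who follow its dimension. We will see that $L_S$ keeps growing with $S$ until $S$ becomes a cut. However, the dimension alone could be dominated by maps into a small part of $V$. We therefore use a measure that discounts such maps. It is a weighted relative of the slice rank \cite{ST}.

Let $L$ be a linear space of maps into $V$, and let $U\subseteq V$ be a subspace. Denote by $e(L,U)$ the codimension in $L$ of the maps whose image lies in $U$. For $\lambda>0$ define
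$$\rho_\lambda(L)=\min_{U\subseteq V}\big(e(L,U)+\lambda\dim U\big).$$
The choices $U=V$ and $U=0$ give
\begin{equation}\label{eq:trivial}
\rho_\lambda(L_S)\le\lambda\ell,\qquad\rho_\lambda(L_S)\le d\ell.
\end{equation}
The space $L_\emptyset$ contains the inclusion of $X$ in $V$. So for every $U$, either $e(L_\emptyset,U)\ge1$ or $U\supseteq X$. Hence
\begin{equation}\label{eq:start}
\rho_{1/d}(L_\emptyset)\ge1.
\end{equation}

We write $L|_{Y}$ for the space of restrictions to $Y$. The next two lemmas compare $L_S$ with its restrictions, in opposite directions.

\begin{lem}\label{lem:span}
If $S$ is not a cut, then
$$\rho_\lambda(L_S)\le\sum_{i\notin S}\rho_\lambda(L_S|_{Y_i}).$$
\end{lem}

\begin{IEEEproof}
Let $U_i$ attain the minimum for $L_S|_{Y_i}$, and let $U=\sum_{i\notin S}U_i$. The $Y_i$ with $i\notin S$ span $X$. So a map that sends each of them into its $U_i$ has image in $U$. Thus $e(L_S,U)\le\sum_{i\notin S}e(L_S|_{Y_i},U_i)$. Also $\dim U\le\sum_{i\notin S}\dim U_i$.
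\end{IEEEproof}

\begin{lem}\label{lem:boost}
If $B$ is a nonempty set of indices disjoint from $S$, then
$$\rho_{|B|\lambda}(L_{S\cup B})\ge(r-1)\sum_{i\in B}\rho_\lambda(L_S|_{Y_i}).$$
\end{lem}

\begin{IEEEproof}
Fix $U\subseteq V$, and consider the restriction map
$$\Delta:L_{S\cup B}\to\bigoplus_{i\in B}\Hom\big(Y_i,\,V/(H_i+U)\big).$$
It vanishes on the maps with image in $U$, so $e(L_{S\cup B},U)$ is at least the rank of $\Delta$. For $i\in B$ let
$$\Lambda_i=\sum_{a=1}^{r-1}\Phi_{i,a}L_S.$$
By \eqref{eq:F1}, $\Lambda_i\subseteq L_{S\cup\{i\}}$. Hence $\Delta(\Lambda_i)$ lies in the $i$-th summand, and
\begin{equation}\label{eq:sumB}
e(L_{S\cup B},U)\ge\sum_{i\in B}\dim\Delta(\Lambda_i).
\end{equation}

Fix $i\in B$, and let $M=L_S|_{Y_i}\subseteq\Hom(Y_i,H_i)$. By \eqref{eq:F2} and the normalization, $(h_a)_{a\ge1}\mapsto\sum_{a\ge1}\Phi_{i,a}h_a$ induces an isomorphism from $H_i^{r-1}$ to $V/H_i$. Let $\overline U\subseteq H_i^{r-1}$ correspond to $(U+H_i)/H_i$. Then $\Delta(\Lambda_i)\cong M^{r-1}/N$, where
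$$N=\{(\psi_a)\in M^{r-1}:(\psi_a(y))_a\in\overline U\text{ for all }y\in Y_i\}.$$
Let $U_a\subseteq H_i$ consist of the $a$-th coordinates of those vectors in $\overline U$ whose first $a-1$ coordinates are zero. Then
$$\sum_{a=1}^{r-1}\dim U_a=\dim\overline U\le\dim U.$$
If $(\psi_1,\dots,\psi_{r-1})\in N$ and $\psi_1=\dots=\psi_{a-1}=0$, then $\psi_a$ has image in $U_a$. Therefore $\dim N\le\sum_a(\dim M-e(M,U_a))$, and
\begin{align*}
\dim\Delta(\Lambda_i)+\lambda\dim U&\ge\sum_{a=1}^{r-1}\big(e(M,U_a)+\lambda\dim U_a\big)\\
&\ge(r-1)\rho_\lambda(M).
\end{align*}
Sum over $i\in B$, use \eqref{eq:sumB}, and minimize over $U$.
\end{IEEEproof}

We apply the two lemmas to $J$ random batches of $b$ indices. Each batch multiplies $\lambda$ by $b$, and reduces the ratio $\rho_\lambda/\lambda\ell$ by at most a factor of about $K/r$, unless a cut has appeared.

\begin{thm}\label{thm:often}
Let $c=(r-1)/K$. Suppose that the integers $J,b\ge2$ satisfy $(cb)^J\ge2\ell^2$ and $2Jb<K$, and let $p=2Jb/K$. Then a $p$-random set is a cut of $X$ with probability at least
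$$\frac{c^J}{4J}\cdot\frac{d}{\ell}.$$
\end{thm}

\begin{IEEEproof}
Order $[1,K]$ uniformly at random. For $u\in[0,J]$ let $S_u$ consist of the first $ub$ indices, and put
$$\lambda_u=\frac{b^u}{d},\qquad g_u=\frac{\E\,\rho_{\lambda_u}(L_{S_u})}{\lambda_u\ell}.$$
Let $\pi$ be the probability that $S_J$ is a cut. Every $S_u$ is a cut with probability at most $\pi$.

Given $S_u$, each $i\notin S_u$ belongs to $S_{u+1}$ with probability at least $b/K$. By Lemma~\ref{lem:boost},
$$\E\big[\rho_{\lambda_{u+1}}(L_{S_{u+1}})\,\big|\,S_u\big]\ge cb\sum_{i\notin S_u}\rho_{\lambda_u}(L_{S_u}|_{Y_i}).$$
If $S_u$ is not a cut, the sum is at least $\rho_{\lambda_u}(L_{S_u})$, by Lemma~\ref{lem:span}. If it is a cut, the sum is at least $0\ge\rho_{\lambda_u}(L_{S_u})-\lambda_u\ell$, by \eqref{eq:trivial}. Taking expectations and dividing by $\lambda_{u+1}\ell$, we obtain
$$g_{u+1}\ge c\,(g_u-\pi).$$
Since $c\le1$, it follows that $g_J\ge c^Jg_0-J\pi$. By \eqref{eq:start} and \eqref{eq:trivial},
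$$g_0\ge\frac d\ell,\qquad g_J\le\frac{d^2}{b^J}\le\frac{d\ell}{b^J}\le\frac{c^Jd}{2\ell}.$$
Hence $\pi\ge c^Jd/(2J\ell)$.

Finally, the size of a $p$-random set has mean $2Jb$ and variance at most $2Jb$. By Chebyshev's inequality, it is smaller than $Jb$ with probability at most $2/(Jb)\le1/2$. Conditioned on any size that is at least $Jb$, the set is uniform, so it is a cut with probability at least $\pi$.
\end{IEEEproof}

\section{The Minimum Number of Rows}\label{sec:lower}

The unknown dimension of $X$ appears as a factor in both Theorem~\ref{thm:rare} and Theorem~\ref{thm:often}, so it cancels. Together with Theorem~\ref{thm:upper}, the following theorem proves \eqref{eq:main}.

\begin{thm}\label{thm:lower}
For every $t\ge1$ there is a constant $C_t$ such that, for all $r\ge2$, $0\le j\le r$ and $k=t(r+1)+j$,
$$\ell(k,r)\ge(j+1)\,r^t\,e^{-C_t\sqrt{\ln r}}.$$
\end{thm}

\begin{IEEEproof}
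By enlarging $C_t$ we may assume that $r$ is large in terms of $t$. We may also assume that $\ell=\ell(k,r)\le r^{t+2}$, since otherwise the bound is immediate. Lemma~\ref{lem:tofamily} gives a normalized family of size $K=k-1$. Here $r\le K\le(t+1)(r+1)$, and so
$$\sigma=\frac Kr\ge t+\frac jr,\qquad c=\frac{r-1}{K}\ge\frac1{3t+3}.$$
Let $X$ be the $\sigma$-balanced arrangement of Lemma~\ref{lem:balanced}. Choose
$$J=\big\lceil\sqrt{\ln r}\,\big\rceil,\qquad b=\big\lceil c^{-1}e^{(2t+5)J}\big\rceil,\qquad D=2Jb.$$
Then $(cb)^J\ge r^{2t+5}\ge2\ell^2$ and $\ln D=O_t(\sqrt{\ln r})$. For large $r$, the probability $p=D/K$ satisfies $p\le D/r\le1/2$. In particular $p^{-1}-1\ge r/(2D)$.

Apply Theorems~\ref{thm:rare} and~\ref{thm:often} to $X$ with this $p$, and cancel $\dim X$. We get
\begin{align*}
\ell&\ge\frac{c^J}{4J}\,p^{-t}\big(1+(\sigma-t)(p^{-1}-1)\big)\\
&\ge\frac{c^J}{4J}\Big(\frac rD\Big)^t\Big(1+\frac{j}{2D}\Big)
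\ \ge\ \frac{c^J}{8JD^{t+1}}\,(j+1)\,r^t.
\end{align*}
The factor in front is $e^{-O_t(\sqrt{\ln r})}$.
\end{IEEEproof}

\begin{cor}\label{cor:rate}
Fix a rational rate $R\in(0,1)$, and let $n\to\infty$ with $k=Rn$ and $r=n-k$. Then
$$\ell(k,r)=n^{\lceil R/(1-R)\rceil-o(1)}.$$
\end{cor}

\begin{IEEEproof}
Let $\tau=\lceil k/r\rceil=\lceil R/(1-R)\rceil$, and note that $r=\Theta(n)$. Since $k\le\tau(r+1)$, Theorem~\ref{thm:upper} gives $\ell(k,r)\le r^\tau$. If $\tau=1$, the trivial bound $\ell\ge r$ completes the proof. Otherwise, for large $r$ we have $k=(\tau-1)(r+1)+j$ with $\Omega(r)\le j\le r$. Theorem~\ref{thm:lower} then gives $\ell(k,r)\ge r^{\tau-o(1)}$.
\end{IEEEproof}

The next corollary compares our bound with the conjecture $k\le(r+1)\log_r\ell+O(1)$ of \cite{AG}.

\begin{cor}
Fix $t\ge1$ and $0<\epsilon<1/2$, and let $r$ be large.

(i) A linear MDS code with optimal rebuilding and at most $r^t$ rows has $k\le t(r+1)+e^{C_t\sqrt{\ln r}}$.

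(ii) If $k=t(r+1)+j$ with $r^\epsilon\le j\le(1-\epsilon)r$, then $\ell(k,r)\ge r^{k/(r+1)+\epsilon/2}$.
\end{cor}

\begin{IEEEproof}
For (i), suppose that $k\ge t(r+1)$, and apply Theorem~\ref{thm:lower} with $j=\min\{k-t(r+1),r\}$. It gives $j+1\le e^{C_t\sqrt{\ln r}}<r$, and so $j=k-t(r+1)$. For (ii), the theorem gives
$$\log_r\ell(k,r)-\frac k{r+1}\ge\log_rj-\frac jr-o(1).$$
The function $\log_rj-j/r$ is concave in $j$, and it equals $\epsilon-o(1)$ at both ends of the range.
\end{IEEEproof}

\section{Concluding Remarks}\label{sec:conc}

We determined the smallest number of rows of a linear MDS array code with optimal rebuilding, up to a factor $r^{o(1)}$, at every rate bounded away from $1$. We close with two observations and the questions that remain.

\emph{Rebuilding all nodes:} Consider a linear MSR code that rebuilds every node from any $h$ helpers. Keeping $h+1$ of its nodes gives a code with optimal rebuilding and $r=h-k+1$ parities. So Theorem~\ref{thm:lower} applies to it. For $\tau\le3$ and $k\le\tau r+1$, such codes exist for every length over large fields, with $\binom{\tau r}{\tau}$ rows. This is the product-matrix construction \cite{RSK} for $\tau=1$, and the construction of Duursma and Wang \cite{DW}, whose existence is proved in \cite{Wang26}, for $\tau=2,3$. Hence, for a fixed ratio $k/r\le3$, the exponent $\lceil k/r\rceil$ is exact in this stronger model as well. We do not know whether the codes of Theorem~\ref{thm:upper} can also rebuild their parities optimally.

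\emph{The field size:} Construction~\ref{cons} needs only $r+j+1$ field elements. The MDS property in Lemma~\ref{lem:tocode}, however, uses a field whose size is exponential in $n$ at a fixed rate. Our saving is therefore in the number of rows, not in the number of bits per node. An explicit choice of coefficients in a small field would be valuable.

\emph{Open problems:} Can the factor $e^{-O(\sqrt{\ln r})}$ in \eqref{eq:main} be replaced by a constant depending on $t$? It comes from balancing the number of batches in Theorem~\ref{thm:often} against their size. Also, our bounds do not determine $\ell(k,r)$ when $r$ is constant and $k$ grows. In particular, we do not know whether $k\le3\log_2\ell+O(1)$ for two parities.

\end{document}
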